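\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal rate in the vanishing cross-diffusion limit]{Optimal convergence rate and global classical solutions for a Keller--Segel system with small additional cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Keller--Segel system with signal production $\rho^\alpha$ and an additional cross-diffusion term $\delta\Delta\rho$ in the signal equation is studied in any dimension $d\ge2$. As $\delta\to0$, the solutions converge with the exact rate $\delta$ on every compact part of the life span of the Keller--Segel solution. This holds for all $\alpha>0$, in the parabolic-parabolic and parabolic-elliptic cases, and for bounded initial densities that may vanish. It settles a conjecture of J\"ungel, Leingang, and Wang. In the subcritical regimes, the solutions are global and bounded uniformly in time and in small $\delta$. For the critical exponent $\alpha=2/d$ and arbitrary mass, they are global, classical, and of height at most $C/\delta$ if the relaxation time of the signal is below a threshold that does not depend on $\delta$. The proofs use a Lipschitz estimate for powers of the density that is valid near vacuum, a corrected free energy, and a rescaling to the size of the aggregates.
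\end{abstract}

\maketitle

\section{Introduction}

Cells that follow the gradient of a chemical which they secrete themselves tend to aggregate. In the Keller--Segel model \cite{KeSe70}, aggregation can end in a blow-up of the cell density. Hittmeir and J\"ungel \cite{HiJu11} found that an arbitrarily small cross-diffusion term in the signal equation restores global weak solvability in the plane. Two questions then arise: how large is the error introduced by this term, and does the term keep the density bounded? This paper addresses both.

The cell density $\rho_\delta$ and the signal concentration $c_\delta$ satisfy
\begin{equation}\label{1.eq}
 \pa_t\rho_\delta=\diver(\na\rho_\delta-\rho_\delta\na c_\delta),\quad
 \eps\pa_tc_\delta=\Delta c_\delta+\delta\Delta\rho_\delta-c_\delta+\rho_\delta^\alpha
 \quad\mbox{in }\Omega,\ t>0,
\end{equation}
together with
\begin{equation}\label{1.bic}
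 \na\rho_\delta\cdot\nu=\na c_\delta\cdot\nu=0\quad\mbox{on }\pa\Omega,\quad
 \rho_\delta(0)=\rho^0,\ \eps c_\delta(0)=\eps c^0\quad\mbox{in }\Omega,
\end{equation}
where $\nu$ is the outer unit normal. Throughout, $\Omega\subset\R^d$ ($d\ge2$) is a bounded domain with smooth boundary, $Q_T=\Omega\times(0,T)$, and
$$
 \alpha>0,\quad\eps\ge0,\quad 0\le\rho^0\in L^\infty(\Omega),\quad
 M:=\int_\Omega\rho^0dx>0,\quad c^0\in C^0(\overline\Omega).
$$
For $\delta=0$, this is the Keller--Segel system, whose solution we denote by $(\rho,c)$. Its solutions are bounded if $\alpha<2/d$ \cite{LiTa16}, or if $d=2$, $\alpha=1$, and $M<4\pi$ \cite{NSY97}, while unbounded solutions occur for larger masses \cite{HoWa01,Nag95}.

For $\delta>0$, global weak solutions were constructed in \cite{HiJu11} and, for related models, in \cite{CHJ12,Xia15}. Their boundedness was shown in \cite{HiJu11} for $\eps=0$. The later results on partial regularity \cite{BRZ22} and weak--strong uniqueness \cite{GHJ26} take boundedness as a hypothesis. We know of no earlier result on global classical solutions for $\eps>0$, $d\ge2$, and large data.

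The limit $\delta\to0$ was studied by J\"ungel, Leingang, and Wang \cite{JLW20} for $d\le3$, and theirs are the best results known to us. For $\eps=0$, $\alpha<2/d$, and bounded $\rho^0$, they proved global existence of weak solutions and convergence without a rate. For $\eps\in\{0,1\}$ and $\alpha=1$ or $\alpha\ge2$, they obtained the rate $\delta^{1-\lambda}$, $\lambda>0$, in $L^\infty(0,T;H^2(\Omega))$ for local smooth solutions. They conjectured the rate $\delta$ and left the case $1<\alpha<2$ open. Their simulations also suggest that the aggregates have height of order $\delta^{-1}$ when $d=2$ and $\alpha=1$.

By a \emph{solution} on $[0,T]$ we mean a pair that is bounded on $Q_T$, is smooth with positive density on $\overline\Omega\times(0,T]$, attains the initial data weakly* in $L^\infty(\Omega)$, and obeys the growth condition \eqref{2.class} on $\na c_\delta$ near $t=0$. We show in Section \ref{sec.rate} that a unique maximal solution exists for all small $\delta\ge0$. Let $T^*\in(0,\infty]$ be the existence time of $(\rho,c)$.

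\begin{theorem}[Optimal convergence rate]\label{thm.rate}
Let $0<\tau<T<T^*$. There exist $\delta_0$, $C>0$ such that for $0<\delta\le\delta_0$, the solution to \eqref{1.eq}--\eqref{1.bic} exists on $[0,T]$, and $(\rho_R,c_R):=(\rho_\delta-\rho,c_\delta-c)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For all $0<t\le T$,
$$
 \|(\rho_R,c_R)(t)\|_{L^\infty(\Omega)}+t^{1/2}\|\na(\rho_R,c_R)(t)\|_{L^\infty(\Omega)}\le C\delta.
$$
If $\rho^0$ is not constant, then also $\|(\rho_R,c_R)\|_{L^\infty(Q_T)}\ge\delta/C$.
\item It holds that $\|(\rho_R,c_R)\|_{L^\infty(\tau,T;C^2(\overline\Omega))}\le C\delta$. One may take $\tau=0$ if $\rho^0$ and $\eps c^0$ belong to $C^{2+\gamma}(\overline\Omega)$ for some $\gamma>0$ and have zero normal derivative.
\item If $\eps=0$, then for every $q\in(1,\infty)$,
$$
 \|\na\rho_R\|_{L^2(Q_T)}+\|c_\delta+\delta\rho_\delta-c\|_{L^\infty(0,T;W^{2,q}(\Omega))}\le C(q)\delta.
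$$
\end{enumerate}
\end{theorem}

Parts (i) and (iii) turn all convergences in \cite[Theorem 1]{JLW20} into strong ones with rate $\delta$, for the same initial data; we do assume a smooth boundary instead of a $C^{1,1}$ one. Part (ii) gives the conjectured form of \cite[Theorem 2]{JLW20}, in a stronger norm and for all $\alpha$ and $d$. (For $\eps=1$, that theorem is stated down to $t=0$ for $W^{1,p}$ data, but the constants in its proof involve higher norms of $(\rho,c)$ up to $t=0$. Our hypothesis for $\tau=0$ supplies such norms.)

For smooth, strictly positive data, an $O(\delta)$ bound can also be extracted from the general theory of parameter dependence \cite{Ama93}. The difficulty lies in rough data and vacuum, since $s\mapsto s^\alpha$ is not Lipschitz continuous for $\alpha<1$ and its derivative is not for $1<\alpha<2$. Our key observation is that, if $\rho$ solves $\pa_t\rho=\diver(\na\rho-\rho b)$, then \emph{every positive power of $\rho$ depends Lipschitz continuously on the drift $b$}. The proof combines the general relative entropy identity \cite{MMP05} with a dyadic splitting in time. We then apply the contraction principle to $b=\na c_\delta$, using maximal regularity in time-weighted H\"older spaces as in \cite{Ang90,DaGr79} and scale-invariant weights as in \cite{KoLa12}.

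Our second result shows that in the subcritical regimes, one $\delta_0$ works for all times.

\begin{theorem}[Uniform bounds]\label{thm.sub}
Let $\eps\ge0$. Assume that $\alpha<2/d$, or that $d=2$, $\alpha=1$, and $M<4\pi$. Then there exist $\delta_0$, $C>0$ such that for $0\le\delta\le\delta_0$, the solution is global and
$$
 \|(\rho_\delta,c_\delta)(t)\|_{L^\infty(\Omega)}\le C\quad\mbox{for all }t>0.
$$
In particular, Theorem \ref{thm.rate} applies to every $T<\infty$.
\end{theorem}

The threshold $4\pi$ is reached through the Moser--Trudinger inequality, as in \cite{NSY97}. The usual free energy is not known to decrease when $\eps\delta>0$. We restore monotonicity by adding a small multiple of its own dissipation; see \eqref{3.lyap}.

The third result reaches beyond the blow-up time of the limit system.

\begin{theorem}[Arbitrary mass]\label{thm.crit}\
\begin{enumerate}[\rm(i)]
\item Let $\alpha=2/d$. There exist $\eps_0=\eps_0(M,\Omega)>0$ and $C=C(\Omega)$ with the following property. For $0\le\eps\le\eps_0$ and all initial data of mass $M$, there is $\delta_0>0$ such that for $0<\delta\le\delta_0$, the solution is global and
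$$
 \|\rho_\delta(t)\|_{L^\infty(\Omega)}\le C(1+M^{2/d})\,\delta^{-1}\quad\mbox{for all }t>0.
$$
\item Let $\eps=0$ and $2/d\le\alpha<1+2/d$. For small $\delta>0$, the solution is global, and $\rho_\delta\le C\delta^{-1/(1+2/d-\alpha)}$ with $C$ independent of $\delta$ and $t$.
\item Let $\eps=0$, $\alpha=1$, and let $\Omega\subset\R^2$ be the unit disc. If $\rho^0$ is radial, $M>8\pi$, and $\int_\Omega\rho^0|x|^2dx$ is small enough in terms of $M$, then there is $T_0>0$ such that $\|\rho_\delta\|_{L^\infty(Q_{T_0})}\ge(M-8\pi)/(8\pi\delta)$ for all small $\delta>0$.
\end{enumerate}
\end{theorem}

The main point is (i): cross-diffusion prevents $L^\infty$ blow-up in the fully parabolic system with supercritical mass, for a range of $\eps$ that does not shrink as $\delta\to0$. The proof uses the variable $c_\delta+\delta\rho_\delta$ of \cite{HiJu11} and zooms in to the length scale $\delta^{1/d}$. There the non-triangular part of the system has size $\eps^{1/2}$, uniformly in $\delta$. Treating small $\eps$ as a perturbation of $\eps=0$ is a known strategy for other chemotaxis models \cite{FuSe16}. Parts (ii) and (iii) are complements obtained by familiar methods. The exponent $1+2/d$ in (ii) is the one known for a related quasilinear model \cite{CaLi23}. Part (iii) follows Nagai's moment argument \cite{Nag95} and shows that the order $\delta^{-1}$ in (i) cannot be improved.

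We do not know whether (i) holds for $\eps=1$ and large mass. The lower bound (iii) is proved only for $\eps=0$, and we make no claim about convergence after $T^*$.

Theorems \ref{thm.rate}, \ref{thm.sub}, and \ref{thm.crit} are proved in Sections \ref{sec.rate}, \ref{sec.sub}, and \ref{sec.crit}, respectively. Linear estimates and two auxiliary inequalities are collected in the Appendix.

\section{Proof of Theorem \ref{thm.rate}}\label{sec.rate}

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $A=\Delta-1$ with Neumann conditions. The space $C_N^\sigma$ consists of all $f\in C^\sigma(\overline\Omega)$ such that $\na f\cdot\nu=0$ on $\pa\Omega$ if $\sigma>1$. In this section, constants may depend on $T$, $\eps$, $\alpha$, and the data, but not on $\delta$ or on the parameter $\lambda$ below. In Steps 1--4, they can be kept fixed when $T$ decreases.

{\em Step 1: Function spaces.}
Let $X_T$ and $Z_T$ be the Banach spaces of continuous functions $f$ and vector fields $g$ on $\overline\Omega\times(0,T]$, with $f(t)\in C_N^{3/2}$ and $g\cdot\nu=0$ on $\pa\Omega$, for which
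\begin{align*}
 \|f\|_{X_T}&=\sup_{0<t\le T}\big(\|f(t)\|_\infty+t^{3/4}\|f(t)\|_{C^{3/2}}\big),\\
 \|g\|_{Z_T}&=\sup_{0<t\le T}\big(t^{1/2}\|g(t)\|_\infty+t^{3/4}\|g(t)\|_{C^{1/2}}\big)
\end{align*}
are finite. We often omit the index $T$, and we set $\|g\|_{(\lambda)}=\|e^{-\lambda t}g\|_Z$ for $\lambda\ge0$. By interpolation, $\|\na f\|_Z\le C\|f\|_X$ and $\|fg\|_Z\le C\|f\|_X\|g\|_Z$.

The solution of $\eps\pa_tz=Az+F$ with $\eps z(0)=0$ is
$$
 KF(t)=\int_0^{t/\eps}e^{\sigma A}F(t-\eps\sigma)d\sigma.
$$
For $\eps=0$, we read $t/\eps=\infty$ and $e^{tA/\eps}=0$, so that $K=(-A)^{-1}$. By \eqref{a.1},
\begin{equation}\label{2.K1}
 \|KF(t)\|_{C^{3/2}}\le C\sup_{s\le t}\|F(s)\|_q\quad\mbox{for }q>2d.
\end{equation}
Furthermore,
\begin{equation}\label{2.K2}
 \|K\Delta f\|_X\le C\|f\|_X,\quad
 \|K\Delta f(t)\|_{C^{3/2}}\le C\sup_{s\le t}\|f(s)\|_{C^{3/2}}.
\end{equation}
For $\eps=0$, this follows from $K\Delta f=Kf-f$. For $\eps>0$, we write $\Delta f=\diver\na f$ and use \eqref{a.2} and Lemma \ref{lem.mr} with $\beta=1/2$ and $\mu=3/4$ or $\mu=0$. The constants in \eqref{2.K1} and in the second estimate of \eqref{2.K2} do not depend on $T$.

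{\em Step 2: A linear drift-diffusion equation.}
By \eqref{a.2}, $\|e^{t\Delta}\diver g\|_\infty\le C_0e^tt^{-1/2}\|g\|_\infty$. Define $\eta=\eta(\Omega)>0$ by $C_0\eta\int_0^1(1-\theta)^{-1/2}\theta^{-3/4}d\theta=1/4$. The growth condition in our definition of a solution is
\begin{equation}\label{2.class}
 \|\na c_\delta\|_{Z_t}\le\eta\quad\mbox{for some }t>0.
\end{equation}
Given a bounded nondecreasing function $\omega\ge0$ with $\omega(0+)=0$, consider the closed convex set
$$
 \B=\{b\in Z_T:\ \|b\|_{Z_t}\le\eta+\omega(t)\mbox{ for all }0<t\le T\}.
$$
The constants below may depend on $\omega$ but are uniform in $b\in\B$. We study
\begin{equation}\label{2.lin}
 r(t)=e^{t\Delta}r^0-\int_0^te^{(t-s)\Delta}\diver(rb+g)(s)ds.
\end{equation}
With respect to the norm $\sup_tt^{1/4}e^{-\lambda_0t}\|r(t)\|_\infty$, the part of the right-hand side that is linear in $r$ has norm at most
$$
 C_0\sup_{0<t\le T}(\eta+\omega(t))\int_0^1e^{-(\lambda_0-1)t(1-\theta)}(1-\theta)^{-1/2}\theta^{-3/4}d\theta.
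$$
Since $\omega(0+)=0$, this is at most $1/2$ for large $\lambda_0$. Hence \eqref{2.lin} is uniquely solvable in this weighted space whenever $r^0$ and $t^{1/2}g$ are bounded.

Suppose that $r^0=0$, $\|g(s)\|_\infty\le Gs^{-1/2}$, and $g(s)=0$ for $s>s_0$. Then $t^{1/4}\int_0^t(t-s)^{-1/2}\|g(s)\|_\infty ds\le CGs_0^{1/4}$. As $r(t)$ depends on $g|_{(0,t)}$ only, we obtain
\begin{equation}\label{2.decay}
 \|r(t)\|_\infty\le CG\min\{1,(s_0/t)^{1/4}\}.
\end{equation}
For general $r^0$ and $g\in Z$, we apply \eqref{2.decay} to $r-e^{t\Delta}r^0$ and find that $r$ is bounded. Then \eqref{a.1} and \eqref{a.2} bound $t^{1/4}\|r(t)\|_{C^{1/2}}$, and hence $\|rb\|_Z$. Lemma \ref{lem.mr} now gives
\begin{equation}\label{2.X}
 \|r\|_X\le C(\|r^0\|_\infty+\|g\|_Z).
\end{equation}

Let $S(b)$ be the solution with $r^0=\rho^0$ and $g=0$. It has mass $M$, and \eqref{2.X} yields
\begin{equation}\label{2.S}
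 \|S(b)\|_X\le C,\quad\|S(b_1)-S(b_0)\|_X\le C\|b_1-b_0\|_Z\quad\mbox{for }b,b_0,b_1\in\B.
\end{equation}
If we cut off $b$ near $t=0$, the drift becomes bounded and the solution is nonnegative by the weak maximum principle. By \eqref{2.decay}, these solutions converge to $S(b)$ at each $t>0$ as the cut-off is removed. Thus $S(b)\ge0$, and Lemma \ref{lem.class}(a) shows that $S(b)>0$ on $\overline\Omega\times(0,T]$.

{\em Step 3: Lipschitz dependence of powers on the drift.}
We claim that for $p>0$, $q<\infty$, $\lambda\ge0$, and $b_0,b_1\in\B$,
\begin{equation}\label{2.key}
 \|S(b_1)^p(t)-S(b_0)^p(t)\|_q\le C(p,q)\frac{e^{\lambda t}}{(1+\lambda t)^{1/2}}\|b_1-b_0\|_{(\lambda)}.
\end{equation}
Since $S(b)$ is bounded, we may assume that $p\le1$ and $q\ge2/p$. Put $g=b_1-b_0$, $G=\|g\|_{(\lambda)}$, $b=b_0+\theta g$, and $u=S(b)$ for $0\le\theta\le1$. By Step 2, $\theta\mapsto u$ is continuously differentiable in $X$, and $r=\pa_\theta u$ solves \eqref{2.lin} with $r^0=0$ and source $ug$. As $\pa_\theta u^p=pu^{p-1}r$, it suffices to bound $\|u^{p-1}r(t)\|_q$ uniformly in $\theta$.

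Fix $t$ and let $I_j=(2^{-j-1}t,2^{-j}t]$ for $j\ge0$. Let $r_j$ solve \eqref{2.lin} with zero initial datum and source $ug1_{I_j}$. By \eqref{2.decay}, $r(t)=\sum_jr_j(t)$ uniformly in $\Omega$, and
\begin{equation}\label{2.rj}
 \|r_j(t)\|_\infty\le CGe^{\lambda t/2}2^{-j/4}\quad\mbox{for }j\ge1.
\end{equation}

On $[2^{-j-1}t,t]$, the drift is bounded, $u$ is bounded away from zero, and $u$ and $r_j$ are bounded weak solutions in $L^2(H^1)\cap H^1((H^1)')$. Set $f_j=r_j/u$ and $J=\na u-ub$. Then
$$
 \pa_su=\diver J,\quad\pa_sr_j=\diver(u\na f_j+f_jJ-ug1_{I_j}),
$$
with no-flux conditions. When we differentiate $Y_j=\int_\Omega u|f_j|^qdx$, the terms containing $J$ cancel:
$$
 \frac{dY_j}{ds}=-q(q-1)\int_\Omega u|f_j|^{q-2}\na f_j\cdot(\na f_j-g1_{I_j})dx
 \le C1_{I_j}\|g\|_\infty^2M^{2/q}Y_j^{1-2/q}.
$$
Since $Y_j(2^{-j-1}t)=0$, we find that $Y_j(t)^{2/q}\le CG^2\int_{I_j}e^{2\lambda s}s^{-1}ds$. Therefore,
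$$
 Y_0(t)^{1/q}\le CGe^{\lambda t}(1+\lambda t)^{-1/2},\quad
 Y_j(t)^{1/q}\le CGe^{\lambda t/2}\quad\mbox{for }j\ge1.
$$

For $j=0$, we use $pq\ge1$ to get $\|u^{p-1}r_0\|_q^q=\int_\Omega u^{pq}|f_0|^qdx\le CY_0$. For $j\ge1$, we write
$$
 u^{p-1}|r_j|=|r_j|^{p/2}\,u^{p/2}|f_j|^{1-p/2}.
$$
Because $pq/2\ge1$, H\"older's inequality for the measure $u\,dx$ and \eqref{2.rj} give
$$
 \|u^{p-1}r_j(t)\|_q\le C\|r_j(t)\|_\infty^{p/2}Y_j(t)^{(1-p/2)/q}\le CGe^{\lambda t/2}2^{-jp/8}.
$$
Summing over $j$ and using $e^{\lambda t/2}\le e^{\lambda t}(1+\lambda t)^{-1/2}$ proves \eqref{2.key}.

{\em Step 4: Local existence and uniqueness.}
For $b\in\B$, define
$$
 \Psi_\delta(b)=e^{tA/\eps}c^0+K(S(b)^\alpha)+\delta K\Delta S(b),\quad\Phi_\delta(b)=\na\Psi_\delta(b).
$$
If $b$ is a fixed point of $\Phi_\delta$, then $(S(b),\Psi_\delta(b))$ is a weak solution to \eqref{1.eq}--\eqref{1.bic}. It is smooth for $t>0$ by Lemma \ref{lem.class}(c). Conversely, by Duhamel's formula, the drift of any solution is a fixed point, as long as it belongs to $\B$.

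We combine \eqref{2.K1}, \eqref{2.K2}, \eqref{2.S}, and \eqref{2.key} with $p=\alpha$ and $q>2d$. Since $x\mapsto e^x(1+x)^{-1/2}$ is increasing and $t^{1/2}(1+\lambda t)^{-1/2}\le\lambda^{-1/2}$, we obtain for $\lambda>0$
\begin{align}
 \|\Psi_\delta(b_1)-\Psi_0(b_0)\|_X&\le C_1(\delta+\|b_1-b_0\|_Z),\label{2.F1}\\
 \|\Phi_\delta(b_1)-\Phi_\delta(b_0)\|_{(\lambda)}&\le C_1(\lambda^{-1/2}+\delta e^{\lambda T})\|b_1-b_0\|_{(\lambda)}.\label{2.F2}
\end{align}

Let $T\le1$, and take $\omega(t)=\|\na e^{\,\cdot\,A/\eps}c^0\|_{Z_t}$. Then $\omega(0+)=0$ by \eqref{a.1} and the density of $C_N^{3/2}$ in $C^0(\overline\Omega)$. Moreover,
\begin{equation}\label{2.self}
 \|\Phi_\delta(b)\|_{Z_t}\le\omega(t)+C(t^{1/2}+\delta).
\end{equation}
With $\lambda=1/T$, it follows that $\Phi_\delta$ is a contraction of $\B$ for all sufficiently small $T$ and $\delta\ge0$, and that its fixed point satisfies \eqref{2.class}. Thus a solution exists and is unique near $t=0$. Lemma \ref{lem.class}(c) extends it to a unique maximal solution. For $\delta=0$, \eqref{2.self} shows that $\|\na c\|_{Z_t}\to0$ as $t\to0$.

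{\em Step 5: Proof of (i).}
Let $T<T^*$, and now choose $\omega(t)=\|\na c\|_{Z_t}$. Then $\na c\in\B$ and $\Phi_0(\na c)=\na c$, so \eqref{2.F1} gives $\|\Phi_\delta(\na c)-\na c\|_{(\lambda)}\le C_2\delta$. We first fix $\lambda$ with $C_1\lambda^{-1/2}\le1/4$. Then we fix $\delta_0$ with $C_1\delta_0e^{\lambda T}\le1/4$ and $2C_2\delta_0e^{\lambda T}\le\eta/2$.

For $\delta\le\delta_0$, the ball $\{\|b-\na c\|_{(\lambda)}\le2C_2\delta\}$ lies in $\B$. By \eqref{2.F2}, $\Phi_\delta$ maps it into itself with Lipschitz constant $1/2$. The fixed point satisfies \eqref{2.class}, so it equals $\na c_\delta$, and the solution exists on $[0,T]$. We conclude from \eqref{2.S} and \eqref{2.F1} that
\begin{equation}\label{2.rate}
 \|\rho_R\|_X+\|c_R\|_X\le C\delta,
\end{equation}
which contains the upper bound in (i).

For the lower bound, suppose that $\|(\rho_R,c_R)\|_{L^\infty(Q_T)}=o(\delta)$ along a sequence $\delta\to0$. The second equation in \eqref{1.eq} gives
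\begin{equation}\label{2.cR}
 \eps\pa_tc_R-Ac_R=\delta\Delta\rho_\delta+\rho_\delta^\alpha-\rho^\alpha.
\end{equation}
We test with $\delta^{-1}\chi(t)\rho$, where $\chi\in C_c^\infty(0,T)$, and move all derivatives onto the test function. On the support of $\chi$, the density $\rho$ is smooth and bounded away from zero, so $\rho_\delta^\alpha-\rho^\alpha=o(\delta)$ there. In the limit, $\int_{Q_T}\chi|\na\rho|^2dxdt=0$. Hence $\rho\equiv M/|\Omega|$, and $\rho^0$ is constant. This proves (i), after decreasing $\delta_0$.

{\em Step 6: Proof of (ii).}
Let $\tau>0$. On $[\tau/2,T]$, the pair $(\rho,c)$ is smooth. By \eqref{2.rate}, the functions $\rho_R$, $c_R$, and $\rho_\delta^\alpha-\rho^\alpha$ are $O(\delta)$ in $C^{3/2}$ there. Set $\langle f\rangle=\sup_{\tau/2<t\le T}(t-\tau/2)^{1/2}\|f(t)\|_{C^{5/2}}$, which is finite for $f=\rho_R,c_R$. We apply \eqref{a.4} and Lemma \ref{lem.mr} with $\beta=\mu=1/2$ (or the elliptic Schauder estimate if $\eps=0$) to \eqref{2.cR} and to
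$$
 \pa_t\rho_R-\Delta\rho_R=-\diver(\rho_\delta\na c_R+\rho_R\na c).
$$
This gives $\langle c_R\rangle\le C\delta(1+\langle\rho_R\rangle)$ and $\langle\rho_R\rangle\le C(\delta+\langle c_R\rangle)$. Hence both are $O(\delta)$ for small $\delta$.

Now let $\tau=0$, with the additional hypothesis on the data. Write $|f|_\sigma=\sup_{0<t\le T}\|f(t)\|_{C^\sigma}$. Choose $0<\beta<\min\{\gamma,\alpha,1/2\}$ and $q<\infty$ as in Lemma \ref{lem.pow}. Starting from the $L^\infty$ bound in Step 2, and applying \eqref{a.2} and then the two estimates of Lemma \ref{lem.mr}, we see that the solution to \eqref{2.lin} satisfies
\begin{equation}\label{2.sch}
 |r|_{k+\beta}\le C(|b|_{k-1+\beta})\big(\|r^0\|_{C^{k+\beta}}+|g|_{k-1+\beta}\big),\quad k=1,2,
\end{equation}
for $r^0\in C_N^{k+\beta}$. Also, $|KF|_{2+\beta}\le C|F|_\beta$. Together with \eqref{2.K1}, these estimates show successively that $|c|_{3/2}$, $|\rho|_{1+\beta}$, $|\rho^\alpha|_\beta$, $|c|_{2+\beta}$, and $|\rho|_{2+\beta}$ are finite.

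Consider the iterates $b_0=\na c$, $b_{n+1}=\Phi_\delta(b_n)$ in the ball of Step 5. Put $\rho_n=S(b_n)$ and $m_n=|b_n-\na c|_{1+\beta}$, and suppose that $m_n\le1$. By \eqref{2.sch}, $|\rho_n|_{2+\beta}\le C$ and $|\rho_n-\rho|_{2+\beta}\le Cm_n$. By \eqref{2.key} with $p=\alpha/2$ and $\lambda=0$, we have $\|\rho_n^{\alpha/2}-\rho^{\alpha/2}\|_q\le C\delta$. Lemma \ref{lem.pow} and Young's inequality therefore yield
$$
 m_{n+1}\le|\Psi_\delta(b_n)-c|_{2+\beta}\le Cm_n^\theta\delta^{1-\theta}+C\delta\le\tfrac12m_n+C_3\delta.
$$
If $2C_3\delta\le1$, induction gives $m_n\le2C_3\delta$ for all $n$. Thus $|\rho_n-\rho|_{2+\beta}+|\Psi_\delta(b_n)-c|_{2+\beta}\le C\delta$, and this bound persists as $n\to\infty$.

{\em Step 7: Proof of (iii).}
For $\eps=0$, we have $v_\delta:=c_\delta+\delta\rho_\delta=(-A)^{-1}(\rho_\delta^\alpha+\delta\rho_\delta)$. The bound for $v_\delta-c$ follows from \eqref{2.key} with $\lambda=0$, \eqref{2.rate}, and elliptic regularity. In particular, $\na c$ and $\delta^{-1}\na(v_\delta-c)$ are bounded. Consider the equations
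\begin{align*}
 \pa_t\rho_\delta&=\diver\big((1+\delta\rho_\delta)\na\rho_\delta-\rho_\delta\na v_\delta\big),\\
 \pa_t\rho_R&=\diver\big(\na\rho_R+\delta\rho_\delta\na\rho_\delta-\rho_\delta\na(v_\delta-c)-\rho_R\na c\big).
\end{align*}
Testing the first with $\rho_\delta$ on $(s,T)$ and letting $s\to0$ gives $\|\na\rho_\delta\|_{L^2(Q_T)}\le C$. Testing the second with $\rho_R$ in the same way and using $|\rho_R|\le C\delta$ gives $\|\na\rho_R\|_{L^2(Q_T)}\le C\delta$. \qed

\section{Proof of Theorem \ref{thm.sub}}\label{sec.sub}

Fix $t_0\in(0,T^*)$. By \eqref{2.rate}, for small $\delta\ge0$ the solution is bounded on $(0,t_0]$ and bounded in $C^{3/2}\times C^{3/2}$ on $[t_0/2,t_0]$, uniformly in $\delta$. In this section, we drop the index $\delta$ and start all Duhamel formulas at $t_0$.

{\em Step 1: The continuity argument.}
Assume that $\|\na c(t)\|_{C^{1/2}}\le R$ on $[t_0,t_1]$. Constants denoted by $C$ are independent of $R$, $\delta$, and $t_1$, while $C(R)$ may depend on $R$. Let $N$ and $B$ be the suprema of $\rho$ and $|\na c|$ over $\Omega\times[t_0,t_1]$.

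Lemma \ref{lem.sup} with $\kappa=0$ gives $N\le C(R)$. We apply \eqref{a.1} and \eqref{a.2} to $\pa_t\rho=A\rho+\rho-\diver(\rho\na c)$ to bound $\rho$ in $C^{1/2}$. Lemma \ref{lem.mr} then gives $\|\rho(t)\|_{C^{3/2}}\le C(R)$. By \eqref{2.K2}, we have $\|\delta K\Delta\rho\|_{C^{3/2}}\le1$ for $\delta\le\delta_0(R)$. Consequently,
\begin{equation}\label{3.c}
 \|c(t)-K\rho^\alpha(t)\|_{C^{3/2}}\le C,\quad\|c(t)\|_{C^{3/2}}\le C(1+N^\alpha).
\end{equation}
It suffices to show that $N\le C$ for $\delta\le\delta_0(R)$. Indeed, \eqref{3.c} then gives $\|c(t)\|_{C^{3/2}}\le R_0$ with $R_0$ independent of $R$, and we may take $R_0\ge\|c(t_0)\|_{C^{3/2}}$. With $R=2R_0$, the assumption propagates to the whole maximal interval, and the solution is global by Lemma \ref{lem.class}(c).

We use \eqref{a.1} with $q=\infty$ and $q=d/2$, together with the identity
$$
 \int_0^\infty\min\{a_1\sigma^{-1/2},a_2\sigma^{-3/2}\}d\sigma=4(a_1a_2)^{1/2},
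$$
to obtain
\begin{equation}\label{3.grad}
 \|\na KF(t)\|_\infty\le C\sup_s\|F(s)\|_\infty^{1/2}\sup_s\|F(s)\|_{d/2}^{1/2}.
\end{equation}
Since $\alpha\le2/d$, mass conservation bounds $\|\rho^\alpha\|_{d/2}$. Hence $B\le C(1+N^{\alpha/2})$. By Lemma \ref{lem.sup}, either $N\le C$ or
\begin{equation}\label{3.alt}
 1\le C(1+N^{\alpha/2})m^{1/d},\quad\mbox{where }m=\sup_t|\{\rho(t)>N/2\}|\le2M/N.
\end{equation}
If $\alpha<2/d$, this implies $N\le C$, and the proof is complete.

{\em Step 2: A corrected free energy.}
Let $d=2$, $\alpha=1$, and $M<4\pi$. With $v=c+\delta\rho$ and $w=\log\rho-c$, the system reads
$$
 \pa_t\rho=\diver(\rho\na w),\quad\eps\pa_tc=\Delta v-v+(1+\delta)\rho.
$$
Set $\hat\delta=\eps\delta/(1+\delta)$ and
$$
 E=\int_\Omega\Big(\rho\log\rho+\frac\delta2\rho^2-\rho v+\frac{|\na v|^2+v^2}{2(1+\delta)}\Big)dx,\quad
 I=\int_\Omega\rho|\na w|^2dx.
$$
Using $\pa_tv=\pa_tc+\delta\pa_t\rho$ and $\pa_tw=\pa_t\rho/\rho-\pa_tc$, we compute
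\begin{align*}
 \frac{dE}{dt}&=-I-\frac{\eps}{1+\delta}\int_\Omega(\pa_tc)^2dx-\hat\delta\int_\Omega\pa_t\rho\,\pa_tc\,dx,\\
 \frac12\frac{dI}{dt}&=\int_\Omega\Big(\frac12\pa_t\rho|\na w|^2-\frac{(\pa_t\rho)^2}{\rho}+\pa_t\rho\,\pa_tc\Big)dx.
\end{align*}
The mixed terms cancel in the combination $E+\hat\delta I/2$, and Young's inequality gives
\begin{equation}\label{3.lyap}
 \frac{d}{dt}\Big(E+\frac{\hat\delta}2I\Big)\le-\Big(1-\frac{\hat\delta}{16}\|\na w\|_\infty^2\Big)I.
\end{equation}
By Lemma \ref{lem.class}(a) on the intervals $[t-t_0/2,t]$, we have $\rho\ge1/C(R)$ on $[t_0,t_1]$. Hence $\|\na w\|_\infty\le C(R)$ there. For $\delta\le\delta_0(R)$, the right-hand side of \eqref{3.lyap} is nonpositive and $\hat\delta I(t_0)\le1$. Thus $E(t)\le C$.

{\em Step 3: End of the proof.}
Choose $a>1$ such that $aM(1+\delta)\le4\pi$ for all small $\delta$. The Moser--Trudinger inequality \cite{ChYa88,NSY97} states that
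$$
 \log\int_\Omega e^fdx\le\frac1{8\pi}\|\na f\|_2^2+\bar f+C\quad\mbox{for }f\in H^1(\Omega),
$$
where $\bar f$ is the mean of $f$. Combined with Jensen's inequality, it gives
\begin{align*}
 \int_\Omega\rho v\,dx&\le\frac1a\int_\Omega\rho\log\frac\rho M\,dx+\frac Ma\log\int_\Omega e^{av}dx\\
 &\le\frac1a\int_\Omega\rho\log\rho\,dx+\frac{aM}{8\pi}\|\na v\|_2^2+M\bar v+C.
\end{align*}
Therefore, $(1-1/a)\int_\Omega\rho\log\rho\,dx\le E+C\le C$. This yields $m\le C/(N\log N)$ for $N\ge4$. Now \eqref{3.alt} becomes $1\le C(\log N)^{-1/2}$, and hence $N\le C$. \qed

\section{Proof of Theorem \ref{thm.crit}}\label{sec.crit}

Let $t_0$ be as in Section \ref{sec.sub}. In Steps 1--4, we assume that $\alpha=2/d$ and $\eps,\delta\le1$. Constants $C$ depend only on $\Omega$ unless other arguments are displayed, while the smallness of $\delta$ may depend on $\eps$ and the data.

{\em Step 1: Rescaling.}
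Put $h=\delta^{1/d}$, $\Omega_h=h^{-1}\Omega$, $A_h=\Delta-h^2$, and
$$
 u(y,s)=\delta\rho_\delta(hy,t_0+h^2s),\quad v(y,s)=c_\delta(hy,t_0+h^2s)+u(y,s).
$$
Then $\int_{\Omega_h}u\,dy=M$, and
\begin{equation}\label{4.uv}
 \pa_su=\diver((1+u)\na u-u\na v),\quad\eps\pa_s(v-u)=A_hv+F,\quad F:=u^\alpha+h^2u.
\end{equation}
For small $\delta$, we have $\|u(0)\|_{C^{3/2}}\le1/2$ and $4M\le|\Omega_h|$. Let $[\,\cdot\,]_\beta$ denote the spatial H\"older seminorm, with $[\,\cdot\,]_0$ the supremum norm. Rescaling \eqref{a.1} and \eqref{a.3} shows that, uniformly in $h$ and $\sigma>0$,
\begin{equation}\label{4.ker}
 [\na A_h^ke^{\sigma A_h}f]_\beta\le C\sigma^{-k-(1+\beta)/2-d/(2q)}\|f\|_{L^q(\Omega_h)},\quad k=0,1,\ 0\le\beta\le\tfrac12.
\end{equation}

We extend $u$ by $u(s)=u(0)$ for $s<0$. Duhamel's formula for $v-u$ and the identity $\int_0^\infty A_he^{\sigma A_h}f\,d\sigma=-f$ give the decomposition $v=v_0+v_1+v_2$, where
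\begin{align*}
 v_0(s)&=e^{sA_h/\eps}(v(0)-v_1(0)),\qquad
 v_1(s)=\int_0^\infty e^{\sigma A_h}F(s-\eps\sigma)d\sigma,\\
 v_2(s)&=\int_0^\infty A_he^{\sigma A_h}\big(u(s-\eps\sigma)-u(s)\big)d\sigma.
\end{align*}
For $\eps=0$, simply $v_0=v_2=0$.

We shall choose $\beta\in(0,1/4]$ and $L\ge1$ depending only on $M$ and $\Omega$. Assume that
\begin{equation}\label{4.boot}
 \|u\|_{C^{1+\beta,(1+\beta)/2}(\overline\Omega_h\times[0,s_1])}\le L.
\end{equation}

{\em Step 2: The terms $v_0$ and $v_2$ are small.}
In the original variables, $v_0=e^{(t-t_0)A/\eps}z$, where
$$
 z=\big(c_\delta+\delta\rho_\delta-(-A)^{-1}(\rho_\delta^\alpha+\delta\rho_\delta)\big)(t_0)
$$
is bounded in $C_N^{3/2}$ uniformly in $\delta$. By \eqref{a.4}, $\na_xv_0$ is bounded in $C^{1/2,1/4}(\overline\Omega\times[t_0,\infty))$ uniformly in $\delta$. The rescaling gains a factor $h$. Hence $\|\na v_0\|_{C^{\beta,\beta/2}}\le1$ for small $\delta$.

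By \eqref{4.boot}, the function $f_s(\sigma)=u(s-\eps\sigma)-u(s)$ satisfies
\begin{align*}
 \|f_s(\sigma)\|_\infty&\le L\min\{\eps\sigma,1\}^{(1+\beta)/2},\\
 \|f_s(\sigma)-f_{s'}(\sigma)\|_\infty&\le2L\min\{\eps\sigma,|s-s'|\}^{(1+\beta)/2}.
\end{align*}
For $r>0$, a change of variables gives
$$
 \int_0^\infty\sigma^{-3/2}\min\{\eps\sigma,r\}^{(1+\beta)/2}d\sigma=C(\beta)\eps^{1/2}r^{\beta/2}.
$$
Thus \eqref{4.ker} with $k=1$ and $q=\infty$ bounds $\|\na v_2\|_\infty$ and the temporal $C^{\beta/2}$ seminorm of $\na v_2$ by $C(\beta)L\eps^{1/2}$. For $|y-y'|=r$, we use \eqref{4.ker} with the H\"older exponents $0$ and $1/2$:
\begin{align*}
 |\na v_2(y,s)-\na v_2(y',s)|&\le CL\int_0^\infty\sigma^{-3/2}\min\{1,(r^2/\sigma)^{1/4}\}(\eps\sigma)^{(1+\beta)/2}d\sigma\\
 &\le C(\beta)L\eps^{1/2}r^\beta.
\end{align*}
Consequently, $\|\na v_2\|_{C^{\beta,\beta/2}}\le1$ if $\eps\le\eps_0:=(C(\beta)L)^{-2}$. This condition does not involve $\delta$.

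{\em Step 3: Bound for the density.}
Let $N=\sup u$ and $B=\sup|\na v|$ over $\Omega_h\times[0,s_1]$. If $h^2L^{1-\alpha}\le1$, then $F\le2u^\alpha$. So $\|F\|_\infty\le2N^{2/d}$ and $\|F\|_{d/2}\le2M^{2/d}$. Estimating $\na v_1$ as in \eqref{3.grad}, we find that
$$
 B\le2+C(NM)^{1/d}.
$$
If $N\ge1$, Lemma \ref{lem.sup} with $\kappa=1$ gives
$$
 1+N\le C\big(2+(NM)^{1/d}\big)(M/N)^{1/d}\le C(M^{1/d}+M^{2/d}).
$$
In any case, $N\le N_0:=C(1+M^{2/d})$, and hence $B\le C(M)$. These bounds do not depend on $\beta$ or $L$.

{\em Step 4: End of the proof of (i).}
By Lemma \ref{lem.class}(b), $\|u\|_{C^{\theta,\theta/2}}\le C(M)$ for some $\theta=\theta(M,\Omega)\in(0,1/2]$. We now fix $\beta=\alpha\theta/2$. Then
$$
 \|F(s)-F(s')\|_\infty\le C(M)|s-s'|^\beta,\quad\|F(s)-F(s')\|_{d/2}\le C(M).
$$
Arguing as for \eqref{3.grad}, we obtain $\|\na v_1(s)-\na v_1(s')\|_\infty\le C(M)|s-s'|^{\beta/2}$. Moreover, by \eqref{4.ker},
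$$
 [\na v_1]_\beta\le C(M)\int_0^\infty\min\{\sigma^{-(1+\beta)/2},\sigma^{-(3+\beta)/2}\}d\sigma\le C(M).
$$
Hence $1+u$ and $u\na v$ are bounded by $C(M)$ in $C^{\beta,\beta/2}$. The Schauder estimate in Lemma \ref{lem.class}(b), applied to the first equation in \eqref{4.uv}, bounds the norm in \eqref{4.boot} by a constant $L_0=L_0(M,\Omega)$ that is independent of $L$.

We choose the constants in the order $N_0$, $\beta$, $L_0$, $L=2L_0$, $\eps_0$, $\delta_0$. Since $u$ is smooth, the norm in \eqref{4.boot} is continuous in $s_1$. After enlarging $L_0$ if necessary, it is below $L$ for small $s_1$. Therefore \eqref{4.boot} holds on the whole maximal interval.

It follows that $\rho_\delta$ is bounded in $C^{1+\beta}$ and $\na c_\delta$ in $C^\beta$. Integrating the signal equation over $\Omega$ bounds the mean of $c_\delta$. By Lemma \ref{lem.class}(c), the solution is global, and $\rho_\delta\le N_0/\delta$ for $t\ge t_0$. For $t\le t_0$ and small $\delta$, the same bound follows from Theorem \ref{thm.rate}.

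{\em Step 5: Proof of (ii).}
We return to the original variables and allow constants to depend on the data. Let $v=c_\delta+\delta\rho_\delta=K(\rho_\delta^\alpha+\delta\rho_\delta)$, and let $N$ be the supremum of $\rho_\delta$ over $\Omega\times[t_0,t_1]$. For $p\ge2/d$, we have $\|\rho_\delta^p\|_{d/2}\le N^{p-2/d}M^{2/d}$. Thus \eqref{3.grad} gives $|\na v|\le C(N^{\alpha-1/d}+\delta N^{1-1/d})$. By Lemma \ref{lem.sup} with $\kappa=\delta$, either $N\le C$ or
$$
 \delta N\le CN^{\alpha-2/d}+C\delta N^{1-2/d}.
$$
For large $N$, the last term is absorbed, which gives the stated bound. For fixed $\delta$, Lemma \ref{lem.class}(b) shows that $\rho_\delta$ is H\"older continuous uniformly in $t_1$. By \eqref{2.K1}, so is $\na v$. The Schauder estimate and Lemma \ref{lem.class}(c) then give global existence.

{\em Step 6: Proof of (iii).}
The solution is global by (ii) and radial by uniqueness. Let $V(t)=\int_\Omega\rho_\delta|x|^2dx$, and let $D_r$ be the centered disc of radius $r$. We have
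$$
 2\pi x\cdot\na v=\int_{D_{|x|}}(v-(1+\delta)\rho_\delta)dx',\quad\|v\|_2\le CM,
$$
where the second bound holds because the Green function is bounded in $L^2$. Testing the equation $\pa_t\rho_\delta=\Delta(\rho_\delta+\delta\rho_\delta^2/2)-\diver(\rho_\delta\na v)$ with $|x|^2$ and dropping the nonpositive boundary term, we obtain
$$
 \frac{dV}{dt}\le4M+2\delta\int_\Omega\rho_\delta^2dx-\frac{M^2}{2\pi}+CM^{3/2}V^{1/2}.
$$
Put $\ell=M(M-8\pi)/(8\pi)$ and $T_0=V(0)/\ell$, and assume that $CM^{3/2}V(0)^{1/2}<\ell$. If $\delta\rho_\delta\le\ell/M$ on $Q_{T_0}$, then $dV/dt\le-2\ell+CM^{3/2}V^{1/2}$. It follows that $dV/dt\le-\ell$ on $(0,T_0]$. Hence $V(T_0)\le0$, which is impossible. \qed

\begin{appendix}
\section{Auxiliary results}

The first lemma is classical. Estimates \eqref{a.1}--\eqref{a.3} follow from the Gaussian bounds for the Neumann heat kernel and its derivatives \cite{EiIv70}. The description of the H\"older spaces as interpolation spaces is in \cite[Sections 2.2 and 3.1]{Lun95}, and \eqref{a.4} follows from it. For bounded $g$, the expression $e^{tA}\diver g$ is defined by duality.

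\begin{lemma}[Heat semigroup]\label{lem.heat}
For $t>0$, $1\le q\le\infty$, and $0\le\sigma<2$,
\begin{align}
 \|e^{tA}f\|_{C^\sigma}&\le Ce^{-t/2}t^{-\sigma/2-d/(2q)}\|f\|_q,\label{a.1}\\
 \|e^{tA}\diver g\|_{C^\sigma}&\le Ce^{-t/2}t^{-(1+\sigma)/2}\|g\|_\infty,\label{a.2}\\
 \|Ae^{tA}f\|_\infty&\le Ce^{-t/2}t^{-1}\|f\|_\infty.\label{a.3}
\end{align}
For noninteger $\sigma\in(0,3)$, a continuous function $f$ belongs to $C_N^\sigma$ if and only if
$$
 \sup_{\tau>0}\tau^{2-\sigma/2}\|A^2e^{\tau A}f\|_\infty<\infty,
$$
and this supremum is an equivalent norm. In particular, $e^{tA}$ is uniformly bounded on $C_N^\sigma$, and for $f\in C_N^{3/2}$,
\begin{equation}\label{a.4}
 t^{1/2}\|e^{tA}f\|_{C^{5/2}}+t^{-1/4}\|e^{tA}f-f\|_{C^1}\le C\|f\|_{C^{3/2}}.
\end{equation}
\end{lemma}

The next lemma is a version of the maximal regularity results in \cite{Ang90,DaGr79}.

\begin{lemma}[Maximal regularity]\label{lem.mr}
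Let $0<\beta<1$, $0\le\mu<1$, and $g\cdot\nu=0$ on $\pa\Omega$. Then, with $C$ independent of $t>0$,
\begin{align*}
 t^\mu\Big\|\int_0^te^{(t-s)A}f(s)ds\Big\|_{C^{2+\beta}}&\le C\sup_{s\le t}s^\mu\|f(s)\|_{C^\beta},\\
 t^\mu\Big\|\int_0^te^{(t-s)A}\diver g(s)ds\Big\|_{C^{1+\beta}}&\le C\sup_{s\le t}s^\mu\|g(s)\|_{C^\beta}.
\end{align*}
Both integrals satisfy the Neumann condition. On bounded time intervals, the same holds with $\Delta$ in place of $A$.
\end{lemma}

\begin{proof}
We first show that
$$
 \|A^2e^{\tau A}\diver g\|_\infty\le C\tau^{(\beta-1)/2-2}\|g\|_{C^\beta}.
$$
For $\tau$ bounded away from zero, this follows from \eqref{a.2} and \eqref{a.3}. For small $\tau$, we mollify an extension of $g$ at scale $\tau^{1/2}$. In the boundary layer of width $\tau^{1/2}$, the normal component of the result is $O(\tau^{\beta/2}\|g\|_{C^\beta})$, and we remove it with a cut-off. This produces $g_\tau$ with $g_\tau\cdot\nu=0$ and
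$$
 \|g-g_\tau\|_\infty+\tau^{1/2}\|g_\tau\|_{C^1}\le C\tau^{\beta/2}\|g\|_{C^\beta}.
$$
We apply \eqref{a.2} and \eqref{a.3} to $g-g_\tau$, and \eqref{a.3} to $\diver g_\tau$, to obtain the claim.

Now normalize the suprema on the right-hand sides to one. In both cases, the source $H=f$ or $H=\diver g$ satisfies $\|A^2e^{\tau A}H(s)\|_\infty\le Cs^{-\mu}\tau^{\sigma/2-2}$, with $\sigma=\beta$ or $\sigma=\beta-1$. Splitting the integral at $t/2$ gives
$$
 \Big\|A^2e^{\tau A}\int_0^te^{(t-s)A}H(s)ds\Big\|_\infty
 \le C\int_0^t(\tau+t-s)^{\sigma/2-2}s^{-\mu}ds\le Ct^{-\mu}\tau^{\sigma/2-1}.
$$
By Lemma \ref{lem.heat}, this is the required bound in $C_N^{\sigma+2}$.
\end{proof}

We also use the following standard facts.

\begin{lemma}[Parabolic regularity]\label{lem.class}\
\begin{enumerate}[\rm(a)]
\item A nonnegative weak solution of mass $M>0$ to $\pa_tu=\diver(\na u-ub)$ on $\Omega\times(t-\tau,t]$, with no-flux condition and $|b|\le R$, satisfies $u(t)\ge1/C(R,\tau,M,\Omega)$.
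\item Let $0<h\le1$, and let $u$ be a classical solution to $\pa_su=\diver(a\na u-g)$ in $h^{-1}\Omega\times(0,s_1)$ with $\na u\cdot\nu=g\cdot\nu=0$. Suppose that $1\le a\le\Lambda$, $|u|+|g|\le\Lambda$, and $\|u(0)\|_{C^{3/2}}\le\Lambda$. Then $\|u\|_{C^{\theta,\theta/2}}\le C$, where $\theta\in(0,1/2]$ and $C$ depend only on $\Lambda$ and $\Omega$. If also $\|(a,g)\|_{C^{\beta,\beta/2}}\le\Lambda'$ with $0<\beta\le1/2$, then $\|u\|_{C^{1+\beta,(1+\beta)/2}}\le C(\Lambda,\Lambda',\beta,\Omega)$.
\item Let $\eps,\delta\ge0$. For data in $C_N^{3/2}$ with strictly positive density, system \eqref{1.eq}--\eqref{1.bic} has a unique maximal weak solution that is continuous in time with values in $W^{1,p}(\Omega)$, $p>d$, and has positive density. It is smooth after the initial time. It can be continued as long as it stays bounded in $C^{1+\beta}(\overline\Omega)$ for some $\beta>0$.
\end{enumerate}
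\end{lemma}

Part (a) is the Harnack inequality, and (b) consists of the De Giorgi--Nash and Schauder estimates for the conormal problem \cite{LSU68,Lie96}. The estimates in (b) are local, and the boundaries of $h^{-1}\Omega$ have uniformly smooth charts of unit size. This is why the constants do not depend on $h$ or $s_1$.

For $\eps>0$, part (c) is Amann's theory \cite[Sections 14--15]{Ama93} on the set $\{\rho>0\}$. It applies because the diffusion matrix
$$
 \begin{pmatrix}1&-\rho\\ \delta/\eps&1/\eps\end{pmatrix}
$$
has positive trace and determinant, and (a) keeps the density away from zero. For $\eps=0$, the system is the scalar equation $\pa_t\rho=\diver((1+\delta\rho)\na\rho-\rho\na v)$ with the lower-order term $v=(-A)^{-1}(\rho^\alpha+\delta\rho)$, and (c) follows from the scalar theory.

\begin{lemma}[Differences of powers]\label{lem.pow}
Let $\alpha>0$. Let $\beta>0$ be so small and $q<\infty$ so large that $\theta=(\beta+d/q)/(1+d/q)$ satisfies $4\theta<(1-\theta)\alpha$. Then for $f_1,f_2\ge0$ with $\|f_i\|_{C^1}\le\Lambda$,
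$$
 \|f_1^\alpha-f_2^\alpha\|_{C^\beta}\le C(\Lambda)\|f_1-f_2\|_{C^1}^\theta\|f_1^{\alpha/2}-f_2^{\alpha/2}\|_q^{1-\theta}.
$$
\end{lemma}

\begin{proof}
With a smooth dyadic partition of unity, write $s^\alpha=\sum_{k\ge k_0}\phi_k(s)$ on $[0,\Lambda]$, where $\phi_k(s)=s^\alpha\zeta(2^ks)$ and $\zeta$ is supported in $[1/2,2]$. Then $|\phi_k'|+|\phi_k''|\le C4^k$. As a function of $s^{\alpha/2}$, $\phi_k$ has Lipschitz constant at most $C2^{-k\alpha/2}$. Hence $d_k=\phi_k(f_1)-\phi_k(f_2)$ satisfies
$$
 \|d_k\|_{C^1}\le C4^k\|f_1-f_2\|_{C^1},\quad
 \|d_k\|_q\le C2^{-k\alpha/2}\|f_1^{\alpha/2}-f_2^{\alpha/2}\|_q.
$$
By the Gagliardo--Nirenberg inequality, $\|d_k\|_{C^\beta}\le C\|d_k\|_{C^1}^\theta\|d_k\|_q^{1-\theta}$. The resulting geometric series converges by the condition on $\theta$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem.sup}
Let $\kappa\ge0$, and let $u>0$ be a classical solution of mass $M$ to $\pa_tu=\diver((1+\kappa u)\na u-ub)$ on $\overline\Omega\times[t_0,t_1]$ with no-flux condition. Put $N=\sup u$, $B=\sup|b|$, and $m=\sup_t|\{u(t)>N/2\}|$. If $N\ge\max\{2\|u(t_0)\|_\infty,4M/|\Omega|\}$, then
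$$
 1+\kappa N\le CBm^{1/d}\le CB(2M/N)^{1/d}.
$$
The constant $C$ depends only on $\Omega$ and is invariant under dilations of $\Omega$.
\end{lemma}

\begin{proof}
For $k\ge N/2$, let $w=(u-k)_+$ and $m(k)=\sup_t|\{u(t)>k\}|\le|\Omega|/2$. Set $a=1+\kappa N/2$. Testing with $w$ gives
$$
 \frac{d}{dt}\|w\|_2^2+a\|\na w\|_2^2\le a^{-1}N^2B^2m(k).
$$
Since $w$ vanishes on at least half of $\Omega$, the Sobolev--Poincar\'e inequality yields
$$
 \|w\|_2\le C\|\na w\|_{2d/(d+2)}\le Cm(k)^{1/d}\|\na w\|_2,
$$
with a dilation-invariant constant. As $w(t_0)=0$, we find for $l>k$ that
$$
 (l-k)^2m(l)\le\sup_t\|w(t)\|_2^2\le C(NB/a)^2m(k)^{1+2/d}.
$$
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KiSt80}, $m(l)=0$ for $l=N/2+C(NB/a)m^{1/d}$. Thus $N\le l$, which is the first inequality. The second is Chebyshev's inequality.
\end{proof}

\end{appendix}

\end{document}
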